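# Relativistic stochastic mechanics at strong damping: Overdamped Langevin equation and the role of the observer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The covariant Langevin equation in observer time is reduced, at strong damping, to a Langevin equation on the observer's configuration space. The spacetime, the motion and temperature of the heat reservoir, and the time slicing are arbitrary, and the particle may start from a definite micro state. Let $\varepsilon$ be the momentum relaxation time and $r$ the elapsed time. The two equations are proved to give distributions which differ by $O(\sqrt{\varepsilon/r})$ in total variation. The leading correction is a skewness proportional to the velocity of the observers relative to the reservoir. For comoving observers the error drops to $O(\varepsilon/r)$ on bounded time intervals. For all other observers, no diffusion with regular coefficients improves the order $\sqrt{\varepsilon/r}$, and in a rotating reservoir no slicing avoids this. The leading error is evaluated exactly in $(1+1)$-dimensional Minkowski spacetime.

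## 1 Introduction

Heavy particles move through hot, flowing media in accretion disks, in the early universe and in heavy ion collisions. Often one only wants to know where they are. In Newtonian physics this is answered, at strong damping, by the overdamped Langevin equation, from which the momentum has disappeared. Relativity obstructs this step. There is no nontrivial Lorentz invariant Markov diffusion on spacetime itself [1, 2], and relativistic Brownian motion is therefore formulated with the momentum included [3].

Cai, Wang and Zhao [4] gave such a formulation in curved spacetime. Their equation LE$_\tau$ evolves in the proper time of the particle, and its reparametrization LE$_t$ evolves in the time of a prescribed observer. They found by simulation, in $(1+1)$-dimensional Minkowski spacetime, that both yield the same distribution on the observer's slices. A general derivation followed in [5], and distributions on slices had been treated rigorously by Bailleul [6]. These works identify the physical distribution but do not determine its form.

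Its form is known in special cases. For a homogeneous reservoir in flat spacetime, Debbasch and Rivet [7] derived a diffusion equation, Angst and Franchi [8] proved a central limit theorem, and Gavassino [9] found exact diffusive solutions in one spatial dimension. Smerlak [10] obtained a diffusion equation in curved spacetime by a kinematical argument, assuming an irrotational reservoir. With rotation, the covariant diffusion equation has an ill-posed Cauchy problem [11]. The *density frame* [12, 13] avoids this by giving each observer a different parabolic equation. Başar *et al.* [13] derived it formally from kinetic theory in flat spacetime and noticed odd higher gradient terms in a moving medium. Gavassino [14] compared the predictions of different inertial observers. Rigorous error estimates are available for non-relativistic models [15, 16, 17]. We know of none for the relativistic equation on a curved background.

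The present work carries the construction of [4] one step further, to an overdamped equation OLE$_t$ for the position alone, and determines its accuracy. We prove the following.

- **A.** For every observer, OLE$_t$ gives the physical distribution up to $O(\sqrt{\varepsilon/r})$ in total variation. On uniformly regular backgrounds this holds up to the diffusive times $r\sim1/\varepsilon$.
- **B.** The first correction is explicit, and it vanishes for observers comoving with the reservoir.
- **C.** For smooth initial densities the error at a fixed time is $O(\varepsilon^2)$. This justifies the density frame in curved spacetime.
- **D.** If the observers do not comove, no regular diffusion improves the order in A.

Our expansion is the classical corrector method [18]. To reach definite initial states and arbitrary measurable events, we add a quadratic recursion in the elapsed time, in the spirit of inductive proofs of the Berry–Esseen theorem [19]. The link between third moments and total variation rates is familiar from that setting; see [20] for Markov chains.

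The paper proceeds as follows. Sec. 2 fixes the geometry and the assumptions. Sec. 3 constructs OLE$_t$. Sec. 4 proves A. Sec. 5 proves B, C and D, and then passes to a generic spacetime. Sec. 6 treats the Minkowski case, and Sec. 7 contains concluding remarks.

## 2 Observers, the reservoir, and the SoMS

Spacetime has dimension $d+1$, the particle has unit mass, and random variables carry a tilde. The observers are specified by a function $t$ with timelike gradient. Its level sets $\mathcal S_t$ are the configuration spaces. The part of the future mass shell bundle over $\mathcal S_t$ is the space of micro states (SoMS). The reservoir has proper velocity $U$ and inverse temperature $\beta$, and need not be in global equilibrium.

We label the flow lines of $U$ by $x\in\mathbb R^d$. In the coordinates $(t,x)$,
$$
U=u\,\partial_t,\qquad u=(-g_{00})^{-1/2},\qquad {\rm d}t=u\,(-U_\mu{\rm d}x^\mu+w_i\,{\rm d}x^i),\qquad w_i=u\,g_{0i}. \tag{1}
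$$
The observers move with velocity $-w$ relative to the reservoir, and we call them *comoving* where $w=0$. By Frobenius' theorem, comoving observers exist locally if and only if $U_{[\mu}\nabla_\nu U_{\rho]}=0$. This condition is treated in [4] as automatic for a velocity field, but it fails for a rotating fluid.

Complete $U$ to an orthonormal frame by the Gram–Schmidt procedure, and write $p=EU+p^ae_a$. Every mass shell then becomes the same hyperbolic space, with metric $h$ and volume element $\eta$. The coordinate components $p^i$ are linear in the $p^a$, and the local Lorentz factor is
$$
\gamma={\rm d}t(p)=u\,(E+w_ip^i). \tag{2}
$$

Until Sec. 5.4 we assume that the background is *regular*, in the following sense.

- **(R1)** Spacetime is $\mathbb R\times\mathbb R^d$. The functions $g_{\mu\nu}$ and $\beta$ are bounded with all their derivatives. The quantities $\beta$, $-g_{00}$ and the matrix $(g_{ij})$ are bounded below by a positive constant.
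- **(R2)** The damping coefficient $\mathcal K$ is a symmetric tensor on the mass shell, invariant under $p^a\to-p^a$, with $\mathcal K\ge c\,h^{-1}$. It is bounded in the norm of $h$, together with all its derivatives (covariant in $p$, partial in $t,x$).

The isotropic homogeneous damping $\mathcal K=\kappa h^{-1}$ of [4] satisfies (R2). From (R1) we get $cE\le\gamma\le CE$.

Fix $T\ge1$. Unless stated otherwise, positive constants $c,C$ depend only on $T$ and on the bounds above, and $\varepsilon$ is smaller than such a constant. Let $\mathcal P$ be the class of smooth functions of $(t,x,p)$ each of whose derivatives is bounded by a polynomial in $E$, uniformly in $(t,x)$. We write $\|\varphi\|_n=\sup|\varphi|/E^n$. The total variation distance is normalized as the $L^1$ distance.

The local Jüttner distribution on the SoMS defines the average
$$
\Pi\varphi=\langle\varphi\rangle=\int\varphi\,{\rm d}\mathsf m,\qquad {\rm d}\mathsf m=\frac{\gamma\,{\rm e}^{-\beta E}\eta}{u\,\mathcal N},\qquad \mathcal N=\int E\,{\rm e}^{-\beta E}\eta . \tag{3}
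$$

## 3 The overdamped Langevin equation

### 3.1 A short review of the covariant Langevin equation

With the damping scaled by $1/\varepsilon$, the equation LE$_\tau$ of [4] is
$$
{\rm d}\tilde x^\mu=\tilde p^\mu{\rm d}\tau,\qquad
{\rm d}\tilde p^\mu=\frac{\mathcal R^\mu{}_{\mathfrak a}}{\sqrt\varepsilon}\circ_S{\rm d}\tilde W^{\mathfrak a}+\frac{\mathcal F^\mu_{\rm add}+\mathcal K^{\mu\nu}U_\nu}{\varepsilon}\,{\rm d}\tau-\Gamma^\mu{}_{\alpha\beta}\tilde p^\alpha\tilde p^\beta{\rm d}\tau ,
$$
where $\mathcal F_{\rm add}=\frac12\sum_{\mathfrak a}\mathcal R_{\mathfrak a}\,{\rm div}_h\mathcal R_{\mathfrak a}$. We impose the Einstein relation $\sum_{\mathfrak a}\mathcal R_{\mathfrak a}\otimes\mathcal R_{\mathfrak a}=2\mathcal K/\beta$ of [5]. The generator is then $\mathscr L+\varepsilon^{-1}\mathcal C_0$, where $\mathscr L$ is the Liouville vector field and
$$
\mathcal C_0\varphi=\beta^{-1}{\rm e}^{\beta E}\,{\rm div}_h\big({\rm e}^{-\beta E}\mathcal K\nabla\varphi\big).
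$$
The reparametrization divides the generator by $\gamma$. Thus the solution $(\tilde y_t,\tilde k_t)$ of LE$_t$ is generated by
$$
\mathcal A=\mathcal T+\varepsilon^{-1}\mathcal C,\qquad \mathcal C=\gamma^{-1}\mathcal C_0,\qquad \mathcal T=\gamma^{-1}\mathscr L=\partial_t+v^i\partial_i+F^a\frac{\partial}{\partial p^a}. \tag{4}
$$
Here $v^i=p^i/\gamma$ is bounded, $|F|\le CE$, and all coefficients lie in $\mathcal P$. We denote by $P_{s,t}\varphi(x,p)$ the expectation of $\varphi(\tilde y_t,\tilde k_t)$ for the initial state $(x,p)$ at time $s$. Throughout, $r=t-s$.

On the mass shell, $|\nabla E|^2=E^2-1$ and $\nabla^2E=Eh$. For each $n\ge1$ this gives
$$
\mathcal CE^n\le C-cE^n,\qquad |\mathcal TE^n|\le CE^n,\qquad\text{hence}\qquad P_{s,t}E^n\le{\rm e}^{-cr/\varepsilon}E^n+C, \tag{5}
$$
with constants and a threshold for $\varepsilon$ that depend on $n$. In particular LE$_t$ does not explode. Undoing the time change produces a solution of LE$_\tau$. So each worldline of LE$_\tau$ crosses every later slice exactly once, and the crossing state has the law given by LE$_t$. Everything below therefore applies to both versions.

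### 3.2 Relaxation in momentum space

At a fixed event, $\mathcal C$ generates a momentum diffusion which is reversible with respect to $\mathsf m$. It obeys the first bound in (5). By uniform ellipticity on compact sets, its transition density at time one is bounded below on such sets. Harris' theorem [21] turns these two bounds into
$$
|{\rm e}^{\sigma\mathcal C}\varphi-\langle\varphi\rangle|\le C{\rm e}^{-c\sigma}E^n\|\varphi\|_n, \tag{6}
$$
with constants independent of the event. We may therefore define
$$
\mathcal G\varphi=\int_0^\infty({\rm e}^{\sigma\mathcal C}\varphi-\langle\varphi\rangle)\,{\rm d}\sigma,\qquad -\mathcal C\mathcal G=1-\Pi,\qquad \Pi\mathcal G=\mathcal G\Pi=0. \tag{7}
$$
The operator $\mathcal G$ is symmetric with respect to $\mathsf m$.

It also maps $\mathcal P$ into itself, by the usual argument for Poisson equations [22]. Indeed, (6) bounds $\mathcal G\varphi$ by a polynomial. On an $h$-ball of radius $1/E$, rescaled to unit size, $\mathcal C_0$ is uniformly elliptic with uniformly smooth coefficients. Interior Schauder estimates thus give polynomial bounds for all momentum derivatives. Taking difference quotients of (7) in $t$ or $x$, and applying these bounds to them, gives
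$$
\partial(\mathcal G\varphi)=\mathcal G\big[\partial\varphi+(\partial\mathcal C)\mathcal G\varphi\big]-\langle(\partial\ln\mathsf m)\,\mathcal G\varphi\rangle .
$$
The remaining derivatives follow by induction.

### 3.3 Diffusion, drift and skewness

For a function $f(t,x)$, put
$$
I_Nf=\sum_{j=0}^N\varepsilon^j(\mathcal G\mathcal T)^jf,\qquad H_j=\Pi\,\mathcal T(\mathcal G\mathcal T)^j .
$$
Here $(\mathcal G\mathcal T)^j$ acts on $f$ as a differential operator of order at most $j$ with coefficients in $\mathcal P$. Eq. (7) gives the exact identity
$$
\mathcal AI_Nf=\sum_{j=0}^{N-1}\varepsilon^jH_jf+\varepsilon^N\mathcal T(\mathcal G\mathcal T)^Nf . \tag{8}
$$
Let a star denote the formal adjoint with respect to ${\rm d}t\,{\rm d}x\,{\rm d}\mathsf m$. Then $\mathcal T^*+\mathcal T$ is multiplication by a function in $\mathcal P$, while $\mathcal C$, $\mathcal G$ and $\Pi$ are symmetric. Hence (8) also holds for $\mathcal A^*$, with $\mathcal T$ replaced by $\mathcal T^*$ and $H_j$ by its adjoint $H_j^*$. We write $\bar I_N=\sum_{j\le N}\varepsilon^j(\mathcal G\mathcal T^*)^j$.

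By parity, $\langle v^i\rangle=0$. Setting $\chi^i=\mathcal Gv^i$, we have $\mathcal G\mathcal Tf=\chi^i\partial_if$. Since $\langle\chi^i\rangle=0$,
$$
H_0=\partial_t,\qquad H_1=a^{ij}\partial_i\partial_j+b^i\partial_i,\qquad a^{ij}=\langle v^i\chi^j\rangle,\qquad b^i=\langle\mathcal T\chi^i\rangle . \tag{9}
$$
The matrix $a$ is symmetric. It is uniformly positive, because the Cauchy–Schwarz inequality gives
$$
a(\xi,\xi)\ge\frac{\langle(\xi\cdot v)^2\rangle^2}{\langle-(\xi\cdot v)\,\mathcal C(\xi\cdot v)\rangle}\ge c|\xi|^2 .
$$
The operator $H_2$ has order three. We write its purely spatial third order part as $q^{ijl}\partial_{ijl}$. By the symmetry of $\mathcal G$, the associated cubic form is $q(\xi)=\langle(\xi\cdot v)(\xi\cdot\chi)^2\rangle$.

The dependence on the observers can be made explicit. Let $[\varphi]=\mathcal N^{-1}\int\varphi\,{\rm e}^{-\beta E}\eta$, so that
$$
\langle\varphi\rangle=[(E+w_ip^i)\varphi],\qquad\langle v^i\varphi\rangle=u^{-1}[p^i\varphi].
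$$
The function $\chi^i$ solves $-\mathcal C_0\chi^i=p^i$, and $\mathcal C_0$ commutes with $p^a\to-p^a$. The even part of $\chi^i$ is therefore constant, by (6). Its odd part $\zeta^i$ and the tensors
$$
\mathcal D^{ij}=[p^i\zeta^j],\qquad\mathcal J^{ij}=[E\zeta^ip^j]
$$
depend on the reservoir only. The condition $\langle\chi\rangle=0$ fixes the constant, and parity gives
$$
\chi^i=\zeta^i-\mathcal D^{ij}w_j,\qquad a=\mathcal D/u,\qquad q(\xi)=-2\,a(\xi,\xi)\,\mathcal D(\xi,w). \tag{10}
$$
Thus *$q$ vanishes exactly where the observers comove.*

For the drift we apply $\int\mathscr L\varphi\,\eta=\nabla_\mu\int p^\mu\varphi\,\eta$ to $\varphi=\chi^i{\rm e}^{-\beta E}$. Let
$$
\omega=\sqrt{|g|}\,\mathcal Nu,\qquad \Theta_\nu=\beta U^\mu\nabla_\mu U_\nu-(\delta^\mu_\nu+U^\mu U_\nu)\partial_\mu\beta .
$$
The odd part of $\mathscr L(-\beta E)=p^\mu p^\nu\nabla_\mu(\beta U_\nu)$ is $Ep^j\Theta_j$. Its average is $[\mathscr L(-\beta E)]=\mathcal N^{-1}\nabla_\mu(\mathcal NU^\mu)=u\,\partial_t\ln\omega$. Hence
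$$
b^i=\omega^{-1}\partial_j(\omega a^{ij})+\mathcal D^{ij}w_j\,\partial_t\ln\omega-u^{-1}\mathcal J^{ij}\Theta_j . \tag{11}
$$

We are led to the Itô equation
$$
\boxed{\;{\rm d}\tilde z_t=\varepsilon\,b(t,\tilde z_t)\,{\rm d}t+\sqrt{2\varepsilon\,a(t,\tilde z_t)}\;{\rm d}\tilde W_t\;} \tag{12}
$$
which we call OLE$_t$. Its generator $U/u+\varepsilon\,\Pi\mathcal T\mathcal G\mathcal T$ is defined without coordinates, so the equation is covariant once the observers are prescribed. If $\beta U$ is a Killing field, then $\Theta=0$ and $\partial_t\omega=0$, and the Tolman–Jüttner density $\omega$ is stationary. For a uniform isotropic flow in Minkowski spacetime, (10) reproduces the density frame diffusion matrix of [13].

### 3.4 Smooth distributions: a first estimate

Fix $n$ so large that the finitely many functions in $\mathcal P$ used below are $O(E^n)$. Put $V=E^n$ and $\|\cdot\|=\|\cdot\|_n$. Let $Q_{s,t}\varphi(x)$ be the expectation of $\langle\varphi\rangle(t,\tilde z_t)$ when $\tilde z_s=x$. Our aim is to bound
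$$
R_{s,t}=P_{s,t}-Q_{s,t}.
$$

Let $\varepsilon\le\ell\le\sqrt T$. We say that a solution $f$ of $(\partial_t+\varepsilon H_1)f=0$ has *scale* $\ell$ if $|\partial_x^\alpha f|\le C_\alpha\ell^{-|\alpha|}$ for all $\alpha$. We use the same term for a solution $\rho$ of $\partial_t\rho=\varepsilon H_1^*\rho$ which satisfies these bounds in $L^1({\rm d}x)$.

By the equation, $\partial_t^jf$ is a sum of terms $\varepsilon^i\times$ (spatial derivatives of order at most $2i$), with $1\le i\le j$. Therefore
$$
|\partial_t^j\partial_x^\alpha f|\le C\,(\varepsilon/\ell)\,\ell^{-j-|\alpha|}\qquad(j\ge1), \tag{13}
$$
and likewise for $\rho$ in $L^1$.

Write $(\Phi,\varphi)=\int\langle\Phi\varphi\rangle\,{\rm d}x$. We use Dynkin's formula and its dual,
$$
P_{s,t}\Psi_t-\Psi_s=\int_s^tP_{s,\sigma}(\mathcal A\Psi)_\sigma\,{\rm d}\sigma, \tag{14}
$$
$$
(\Phi_s,P_{s,t}\varphi)-(\Phi_t,\varphi)=\int_s^t\big((\mathcal A^*\Phi)_\sigma,P_{\sigma,t}\varphi\big)\,{\rm d}\sigma , \tag{15}
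$$
with $\Psi=I_Nf$ and $\Phi=\bar I_N\rho$. The moment bounds justify (14). For smooth compactly supported $\varphi$, eq. (15) follows by testing the backward Kolmogorov equation against $\Phi\,\mathsf m$, which decays exponentially in $E$ and is integrable in $x$ with its derivatives. As an identity between measures, it extends to all measurable $\varphi$ with $\|\varphi\|<\infty$.

Take $N=2$. Then $I_2f-f=O(V\varepsilon/\ell)$, and (8) gives $\mathcal AI_2f=O(V\varepsilon^2/\ell^3)$. The same bounds hold for $\bar I_2\rho$ in $L^1(V{\rm d}x\,{\rm d}\mathsf m)$. With (5) we obtain, for solutions of scale $\ell$ on $[s,t]$,
$$
|P_{s,t}f_t-f_s|\le CV\Big(\frac\varepsilon\ell+\frac{\varepsilon^2r}{\ell^3}\Big),\qquad
|(\rho_s,P_{s,t}\varphi)-(\rho_t,\varphi)|\le C\|\varphi\|\Big(\frac\varepsilon\ell+\frac{\varepsilon^2r}{\ell^3}\Big). \tag{16}
$$

These estimates need smoothness at one end of the time interval. A definite initial state tested against an arbitrary event is smooth at neither end. The next section resolves this.

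## 4 Definite initial states

### 4.1 Times of the order of the relaxation time

We first show that, for every sufficiently large $\Lambda$, there is $\varepsilon_0>0$ such that the operator norm associated with $\|\cdot\|$ obeys
$$
\|R_{s,s+r}\|\le\tfrac18\qquad\text{for all } s,\quad \Lambda\varepsilon\le r\le2\Lambda\varepsilon,\quad\varepsilon\le\varepsilon_0 . \tag{17}
$$

*Large energies.* By (5), $|R_{s,t}\varphi|\le({\rm e}^{-c\Lambda}V+C)\|\varphi\|$. This settles all initial energies above some $E_*$ which does not depend on $\Lambda$. For $E\le E_*$, the moments of $V^2$ are bounded. By the Cauchy–Schwarz inequality it then suffices to make the unweighted total variation distance small.

*Freezing the background.* Consider the data $(g_{\mu\nu},\beta,\mathcal K(\cdot))$ at single events, and let $\mathfrak F$ be their closure under smooth convergence on compact sets of momenta. By (R1) and (R2), $\mathfrak F$ is compact. Each member, extended as a constant, is a flat regular background with the same bounds.

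Use the rescaled variables $\sigma=r/\varepsilon$ and $X=(y-x)/\varepsilon$. Take any sequence $\varepsilon\to0$, together with starting events, momenta with $E\le E_*$, and durations $\sigma\in[\Lambda,2\Lambda]$. Along a subsequence the momenta and durations converge, and the rescaled coefficients converge locally smoothly to those of a member of $\mathfrak F$. By (5) the laws converge weakly.

They also converge in total variation. The operator $\mathcal C$ is elliptic in $p$, and $\partial v/\partial p$ is invertible. So Hörmander's condition [23] holds locally uniformly along the sequence. The local subelliptic estimates then hold with common constants [24, App. B], and solutions of bounded mass have locally bounded derivatives of all orders for $\sigma>0$. The densities thus converge locally uniformly, and Scheffé's lemma applies. The same argument applies to OLE$_t$, whose coefficient $a$ converges by (6) and (7).

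It remains to show that, on flat backgrounds, the distance tends to zero as $\sigma\to\infty$, uniformly on $\mathfrak F$ and for $E\le E_*$.

*Insensitivity to translations.* The argument just given shows that the flat transition density over unit time is jointly continuous in the member of $\mathfrak F$ and in the initial and final states. Started from rest, it is positive somewhere. Hence it is at least $\alpha_0\,\phi(X'-X)\,\psi(p')$ whenever $p$ lies in a ball $\mathfrak B$. Here $\alpha_0>0$, and $\phi,\psi$ are probability densities, with $\phi$ of finite Fisher information. By compactness, finitely many choices of $(\alpha_0,\mathfrak B,\phi,\psi)$ serve all of $\mathfrak F$.

We now split the chain at integer times [25]. Whenever $p\in\mathfrak B$, with probability $\alpha_0$ we draw the increment of $X$ from $\phi$ and, independently, the new momentum from $\psi$. Otherwise we use the remaining part of the kernel. Let $J$ be the number of draws from $\phi$ before time $\sigma$.

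By (5) and (6), the number of visits to $\mathfrak B$ has mean at least $c\sigma-C$ and variance at most $C\sigma$. The difference between $J$ and $\alpha_0$ times this number is a martingale with bounded increments. Chebyshev's inequality gives $\Pr[J<c'\sigma]\le C/\sigma$ for some $c'>0$.

By translation invariance, the values of these $J$ increments influence nothing but the final position. Conditionally on everything else, $\tilde X_\sigma$ is a constant plus a sum of $J$ independent variables with density $\phi$. This sum has Fisher information at most $C/J$ [26], so the gradient of its density has $L^1$ norm at most $C/\sqrt J$. Therefore a translation by $Y$ changes the joint law of $(\tilde X_\sigma,\tilde k_\sigma)$ by at most
$$
C\big(|Y|\sigma^{-1/2}+\sigma^{-1}\big) \tag{18}
$$
in total variation.

*The flat limit.* Let $|\varphi|\le1$. We make three replacements in the expectation of $\varphi(\tilde X_\sigma,\tilde k_\sigma)$, each at a cost $O(\sigma^{-1/8})$.

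1. By (18), we may replace $\varphi$ by its convolution $\varphi'$ in $X$ with the Gaussian of covariance $2a\sigma^{3/4}$.
2. The function $\varphi'$ has Lipschitz constant $C\sigma^{-3/8}$ in $X$, and $v$ is bounded. So we may replace $\tilde X_\sigma$ by $\tilde X_{\sigma'}$, where $\sigma'=\sigma-\sigma^{1/4}$. By (6), we may then replace $\varphi'$ by $\langle\varphi'\rangle$.
3. We apply the first estimate in (16) with $\ell=\varepsilon\sigma^{3/8}$ and $r=\varepsilon\sigma'$. The rescaled flat problem does not contain $\varepsilon$, so $\ell\le\sqrt T$ can be arranged.

The outcome is the Gaussian average of $\langle\varphi\rangle$ with covariance $2a(\sigma'+\sigma^{3/4})$. It differs from the average with covariance $2a\sigma$ by $O(\sigma^{-1/4})$. This proves (17).

### 4.2 Doubling the elapsed time

From now on let $r\le T/\varepsilon$, and set
$$
\ell=\sqrt{\varepsilon r},\qquad\delta=\sqrt{\varepsilon/r}=\varepsilon/\ell=\varepsilon^2r/\ell^3 .
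$$
In the slow time $\varepsilon t$, OLE$_t$ is a uniformly elliptic diffusion on an interval of length at most $T$. The standard integration by parts estimates for such diffusions [27] involve only the ellipticity constant and the spatial derivatives of the coefficients. They give
$$
|\partial_x^\alpha Q_{s,t}\varphi|\le C_\alpha\ell^{-|\alpha|}\sup|\langle\varphi\rangle|,\qquad\|\partial_x^\alpha\rho_t\|_{L^1}\le C_\alpha\ell^{-|\alpha|}, \tag{19}
$$
where $\rho_t$ is the density of $\tilde z_t$ started at $(s,x)$.

Let $r\ge\varepsilon$, and let $t_*$ be the midpoint of $[s,t]$. Both $P$ and $Q$ satisfy the Chapman–Kolmogorov relation, so
$$
R_{s,t}=R_{s,t_*}Q_{t_*,t}+Q_{s,t_*}R_{t_*,t}+R_{s,t_*}R_{t_*,t}. \tag{20}
$$
For $\|\varphi\|\le1$, eq. (19) shows that $f_\sigma=Q_{\sigma,t}\varphi$ has scale $\ell$ on $[s,t_*]$. It also shows that $\rho_\sigma$ has scale $\ell$ on $[t_*,t]$. The two estimates in (16) therefore bound the first two terms of (20). With $\theta(r)=\sup_s\|R_{s,s+r}\|$, we find
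$$
\theta(r)\le C_1\sqrt{\varepsilon/r}+\theta(r/2)^2 . \tag{21}
$$

Choose $\Lambda\ge\max\{1,(16C_1)^2\}$ such that (17) holds. Induction over dyadic intervals gives $\theta(r)\le\frac18$ for $r\ge\Lambda\varepsilon$. The ratio $\bar\theta(r)=\theta(r)\sqrt{r/\varepsilon}$ then obeys
$$
\bar\theta(r)\le C_1+\frac{\sqrt2}{8}\,\bar\theta(r/2)\qquad(r\ge2\Lambda\varepsilon).
$$
It is bounded for $r\le2\Lambda\varepsilon$ by (5), and hence it is bounded throughout. We have proved the following.

**Result A.** *On a regular background, for every initial state, every $0<r\le T/\varepsilon$ and every measurable $\varphi(x,p)$,*
$$
|P_{s,t}\varphi-Q_{s,t}\varphi|\le CE^n\|\varphi\|\sqrt{\varepsilon/r}. \tag{22}
$$

Thus the position follows OLE$_t$ and the momentum follows the local Jüttner law, with this error in total variation on the SoMS. At $r=T/\varepsilon$, when the particle has diffused over a macroscopic distance, the error is $O(\varepsilon)$.

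## 5 Dependence on the observer

### 5.1 The first correction

Let $\varphi$ depend on $x$ only, with $|\varphi|\le1$, and keep the notation $f_\sigma$, $\rho_\sigma$. Define the skewness term
$$
\mathsf S\varphi=\varepsilon^2\int_s^t{\rm d}\sigma\int\rho_\sigma\,q^{ijl}\partial_{ijl}f_\sigma\,{\rm d}x . \tag{23}
$$
Using (19) for $f$ when $\sigma\le t_*$, and for $\rho$ after integration by parts when $\sigma\ge t_*$, we get $|\mathsf S\varphi|\le C\delta$. We shall show that
$$
P_{s,t}\varphi=f_s+\varepsilon\chi^i\partial_if_s+\mathsf S\varphi+O\big(V(\delta^2+\varepsilon)\big). \tag{24}
$$
For $r<\varepsilon$ this is trivial, so let $r\ge\varepsilon$. By (22), the last term of (20) is $O(V\delta^2)$. We treat the other two with $N=3$.

On $[s,t_*]$, eqs. (8) and (13) give
$$
I_3f=f+\varepsilon\chi^i\partial_if+O(V\delta^2),\qquad
\mathcal AI_3f=\varepsilon^2q^{ijl}\partial_{ijl}f+O\big(V\varepsilon^2(\ell^{-2}+\delta\ell^{-3})\big).
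$$
The last remainder integrates in time to $O(V(\varepsilon+\delta^2))$. Insert these expressions into (14).

Since $\langle\chi\rangle=0$, the operator $Q$ annihilates the boundary term $\varepsilon\chi^i\partial_if_{t_*}$. Its image under $P_{s,t_*}$ is therefore $O(V\delta^2)$, by (22). In the time integral, replacing $P_{s,\sigma}$ by $Q_{s,\sigma}$ costs at most
$$
CV\varepsilon^2\ell^{-3}\int_s^{t_*}\sqrt{\varepsilon/(\sigma-s)}\,{\rm d}\sigma\le CV\delta^2 .
$$
So the first term of (20) equals $\varepsilon\chi^i\partial_if_s$ plus the part of (23) with $\sigma\le t_*$, up to the error in (24).

On $[t_*,t]$, put $\Phi=\bar I_3\rho$ into (15). The function $\Phi-\rho$ has zero momentum average and size $O(\delta)$ in $L^1(V{\rm d}x\,{\rm d}\mathsf m)$. Hence
$$
(\Phi_t,\varphi)=(\rho_t,\varphi),\qquad
(\Phi_{t_*}-\rho_{t_*},P_{t_*,t}\varphi)=(\Phi_{t_*}-\rho_{t_*},R_{t_*,t}\varphi)=O(\delta^2).
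$$
Moreover, $\mathcal A^*\Phi=-\varepsilon^2\partial_{ijl}(q^{ijl}\rho)$ up to $O(\varepsilon^2(\ell^{-2}+\delta\ell^{-3}))$ in the same norm. Replacing $P_{\sigma,t}\varphi$ by $f_\sigma$ again costs $O(\delta^2)$. So the second term of (20) supplies the rest of (23), and (24) follows.

Finally, (19) gives $f_s+\varepsilon\chi^i\partial_if_s=f_s(x+\varepsilon\chi)+O(V\delta^2)$. The initial momentum therefore acts as a shift of the starting point.

**Result B.** *Start LE$_t$ at $(x,p)$, and start OLE$_t$ at $x+\varepsilon\chi(s,x,p)$. For $0<r\le T/\varepsilon$ and all measurable $\varphi(x)$ with $|\varphi|\le1$,*
$$
\big|\mathbb E\varphi(\tilde y_t)-\mathbb E\varphi(\tilde z_t)-\mathsf S\varphi\big|\le CE^n(\varepsilon/r+\varepsilon). \tag{25}
$$
*For comoving observers $\mathsf S=0$, so the right hand side bounds the total variation distance itself.*

### 5.2 Smooth initial densities

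Let the initial law be $\rho_s\,{\rm d}x\,{\rm d}\mathsf m$, where all derivatives of $\rho_s$ are integrable. The stochastic flow of (12) has derivatives with bounded moments for $r\le T/\varepsilon$. Hence the density $\rho_\sigma$ evolved by OLE$_t$ has scale $1$. Eq. (15) with $\Phi=\bar I_2\rho$ gives, for $\varphi(x)$ with $|\varphi|\le1$,
$$
(\rho_s,P_{s,t}\varphi)-(\rho_t,\varphi)=-\varepsilon\big((\mathcal G\mathcal T^*\rho)_s,P_{s,t}\varphi\big)+O\big(\varepsilon^2(1+r)\big).
$$
Insert (24) on the right. The terms $f_s$ and $\mathsf S\varphi$ do not depend on $p$, and they drop out because $\Pi\mathcal G=0$. The term $\varepsilon\chi^i\partial_if_s$ contributes $O(\varepsilon^2)$ after one integration by parts. The remainder contributes $O(\varepsilon^2/r+\varepsilon^2)$.

**Result C.** *For such initial data, every observer and $0<r\le T/\varepsilon$, the position densities given by LE$_t$ and OLE$_t$ differ in $L^1$ by at most $C\varepsilon^2(r+1/r)$. Here $C$ also depends on $\rho_s$.*

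### 5.3 The error cannot be removed

One might hope to absorb $\mathsf S$ into better coefficients. Consider any equation on $\mathbb R^d$ of the form
$$
{\rm d}\tilde z'=B(t,\tilde z')\,{\rm d}t+\sqrt\varepsilon\,M(t,\tilde z')\,{\rm d}\tilde W,\qquad|\partial_xB|,\ |\partial_x^2B|,\ |M|,\ |\partial_xM|\le L, \tag{26}
$$
with continuous coefficients and a deterministic starting point. Both may depend on $\varepsilon$ and on the initial micro state in any way. OLE$_t$ belongs to this class.

Suppose that $w\ne0$ at the starting event, and let $\varepsilon\le r\le1$. Put $e=w/|w|$, with $|w|$ the Euclidean norm of the components, and $\xi=e/\ell$. For a law $\nu$ with characteristic function $\hat\nu$, define
$$
\Xi(\nu)={\rm Im}\big[\hat\nu(2\xi)\,\overline{\hat\nu(\xi)}^{\,2}\big].
$$
This functional vanishes on every Gaussian law, and $|\Xi(\nu)-\Xi(\nu')|\le3\|\nu-\nu'\|_{L^1}$. In the rest of this subsection, $O(\cdot)$ may depend on $L$ and $p$.

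First consider (26). Let $\bar z$ solve the noiseless equation, and let $\tilde G$ be the Gaussian solution of
$$
{\rm d}\tilde G=\partial_xB(t,\bar z)\,\tilde G\,{\rm d}t+\sqrt\varepsilon\,M(t,\bar z)\,{\rm d}\tilde W,\qquad\tilde G_s=0 .
$$
Gronwall's inequality and the Itô isometry give $\mathbb E|\tilde z'-\bar z|^2=O(\ell^2)$, and then $\mathbb E|\tilde z'_t-\bar z_t-\tilde G_t|=O(\ell^2)$. Since $|\xi|=1/\ell$, the law $\nu'$ of $\tilde z'_t$ satisfies
$$
\Xi(\nu')=O(\ell). \tag{27}
$$

Next consider the law $\nu$ of $\tilde y_t$. Apply (24) to $\varphi={\rm e}^{{\rm i}j\xi\cdot x}$ with $j=1,2$. The Gaussian approximation above, applied to (12), gives
$$
f_s(x)={\rm e}^{{\rm i}j\xi\cdot x-j^2A}+O(\ell),\qquad A=\frac1r\int_s^ta^{il}(\sigma,x)\,e_ie_l\,{\rm d}\sigma\le C .
$$
In every moment, the first derivative of $\tilde z_t$ with respect to its starting point is $1+O(\ell)$, and its second and third derivatives are $O(\ell)$. Thus
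$$
\partial^\alpha f_\sigma=({\rm i}j\xi)^\alpha f_\sigma+O(\ell^{1-|\alpha|}),\qquad|\alpha|\le3 .
$$
In (23) we may freeze $q$ at the starting event, at a cost $O(\delta(r+\ell))=O(\ell)$. Using $\int\rho_\sigma f_\sigma\,{\rm d}x=f_s(x)$, we obtain
$$
\hat\nu(j\xi)={\rm e}^{{\rm i}j\xi\cdot x-j^2A}\Big[1+{\rm i}\delta\big(j\,e\cdot\chi-j^3q(e)\big)\Big]+O(\delta^2+\ell).
$$
The shift $\chi$ cancels in $\Xi$, leaving
$$
\Xi(\nu)=-6\,{\rm e}^{-6A}q(e)\,\delta+O(\delta^2+\ell). \tag{28}
$$
By (10), $|q(e)|\ge c|w|$. Since $\ell=r\delta$, the errors in (27) and (28) are negligible when $\delta$ and $r$ are small.

**Result D.** *Suppose $w\neq0$ at the starting event. There are $\Lambda$ and $r_0>0$, depending on $L$, $p$ and $|w|$, such that every diffusion (26) satisfies*
$$
\big\|{\rm law}(\tilde y_t)-{\rm law}(\tilde z'_t)\big\|_{L^1}\ge c\,|w|\sqrt{\varepsilon/r}\qquad\text{for }\ \Lambda\varepsilon\le r\le r_0 . \tag{29}
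$$

### 5.4 Generic spacetimes

Now let the spacetime, the reservoir and the function $t$ be arbitrary and smooth, with (R2) holding locally uniformly. Take a compact segment of the flow line of $U$ through the starting event, of duration at most $T$. The coordinates $(t,x)$ exist in a tube around it.

Compose $g_{\mu\nu}$, $\beta$ and the frame components of $\mathcal K$ with a smooth map from $\mathbb R\times\mathbb R^d$ into a compact part of the tube. Choose this map to have bounded derivatives and to be the identity on a thinner tube. The result is a regular background, and $w=0$ is preserved if it held in the tube. The original and modified processes agree until they leave the thinner tube.

The exit probability is small. On the modified background, $\mathcal A(x^i+\varepsilon\chi^i)=\varepsilon\mathcal T\chi^i$. Thus $\tilde y+\varepsilon\chi$ has drift and quadratic variation rate of size $O(\varepsilon V)$. Stop the process at the exit time or at $t$, whichever comes first. Since $\mathcal AV\le C/\varepsilon$, the stopped mean of $V$ is at most $V(p)+Cr/\varepsilon$. It follows that the stopped mean of $|\tilde y-x|^2$ is $O(\varepsilon V(p))$.

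By Chebyshev's inequality, the exit probability is $O(\varepsilon V(p))$. The same holds for OLE$_t$. As $\varepsilon\le T\delta^2$, this is absorbed by the errors above. Therefore *Results A, B and D hold along the segment in any spacetime, for bounded test functions.* The constants depend on the tube, and no causality condition is needed.

Together these results give a dichotomy at small fixed $r$. If the observers comove near the starting event, the error of OLE$_t$ in the position distribution is $O(\varepsilon)$. If they do not comove at that event, it has exact order $\sqrt\varepsilon$, and no diffusion (26) has an error of smaller order. Where the reservoir has vorticity, $w$ cannot vanish on an open set. The second alternative then holds on a dense open set of starting events, *whatever slicing is chosen*.

## 6 Explicit results in the Minkowski case

Consider the example simulated in [4]: $d=1$, a homogeneous reservoir, and $\mathcal K=\kappa h^{-1}$. The parameters used there correspond to $\kappa/\varepsilon=1$ and $\beta=2$. In terms of the rapidity $\vartheta$ relative to the reservoir,
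$$
\mathcal C_0=\frac\kappa\beta\big(\partial_\vartheta^2-\beta\sinh\vartheta\,\partial_\vartheta\big),\qquad\zeta=\frac\vartheta\kappa,\qquad\mathcal D=\frac{K_0(\beta)}{\kappa\beta K_1(\beta)} .
$$
Here $K_0,K_1$ are modified Bessel functions, and $\mathcal D$ is the known diffusion constant of this model [3].

Let the observer move with velocity $\mathsf v$, and let $x$ be the rest frame position. Then $u=(1-\mathsf v^2)^{-1/2}$, $w=-\mathsf v$, and
$$
a=\mathcal D/u,\qquad b=0,\qquad\chi=\vartheta/\kappa+\mathsf v\mathcal D,\qquad q=2\mathsf v\mathcal D^2/u .
$$
The density $\rho_t$ is Gaussian with variance $2a\varepsilon r$, and the correction (23) is the signed density $-\varepsilon^2rq\,\partial_x^3\rho_t$. The third derivative of the standard Gaussian density has $L^1$ norm $\sqrt{2/\pi}\,(1+4{\rm e}^{-3/2})$. The distance depends only on $\varepsilon/r$, so we may apply Result B with $r=1$. It gives
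$$
\big\|{\rm law}(\tilde y_t)-{\rm law}(\tilde z_t)\big\|_{L^1}=\big(1+4{\rm e}^{-3/2}\big)\,|\mathsf v|\sqrt{\frac{u\,\mathcal D\,\varepsilon}{\pi r}}+O\Big(\frac\varepsilon r\Big). \tag{30}
$$
The skewness has a simple origin. On a tilted slice, particles on one side have had more reservoir time in which to diffuse than particles on the other side.

In one spatial dimension the tilt can be removed by a change of observer. In a reservoir rotating rigidly with angular velocity $\Omega$, it cannot. For inertial slices, the tangential component of $w$ on a circle of radius $\varrho<1/\Omega$ equals $\Omega\varrho$. Any other stationary slicing $t+F(x)$ changes $w$ by ${\rm d}F/u$, and $u$ is constant on the circle. The mean tangential component therefore remains $\Omega\varrho$. The Sagnac effect thus forces the lower bound (29) somewhere on every such circle.

## 7 Concluding remarks

The equations LE$_\tau$ and LE$_t$ have been supplemented by a third, OLE$_t$, which involves only the position. It gives the physical distribution in a generic spacetime at strong damping, with a proved error for every initial micro state and every measurable event. The choice of observer, which is a matter of description on the SoMS, decides the order of this error.

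We have assumed the Einstein relation and a damping tensor which is even and comparable to $h^{-1}$. This covers the isotropic homogeneous model of [4], but not the relativistic Ornstein–Uhlenbeck process of [7], whose damping is weaker at high energy. The extension to times of order $1/\varepsilon$ needs the global bounds (R1) and (R2). Result D concerns diffusions with uniformly regular coefficients and says nothing about processes with jumps. We have not shown that the comoving rate in Result B is optimal.
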